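\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[authoryear,square]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{open}{Open Question}
\newcommand{\calF}{\mathcal{F}}
\DeclareMathOperator{\Rev}{Rev}

\title{Distributional Robustness: From Auctions Back to Pricing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A robust auction is designed from partial information about the bidders and judged by its worst-case revenue. Suppose that a seller has one item and two i.i.d.\ bidders, and knows only their mean value and an upper bound on their values. Bachrach and Talgam-Cohen [2022] proved that a second-price auction with an explicit random reserve is max-min optimal, and that the worst case is an equal-revenue distribution.

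We give a simpler proof. If just \emph{one} bidder is replaced by an equal-revenue bidder, the auction splits into two posted-price problems, whose revenues add up to an affine function of the other bidder's value. A one-line inequality leads back from this mixed market to the i.i.d.\ one. The proof uses no Lagrangian and no differential equation, and it never computes the density of the reserve. We also reprove their theorem on the best random reserve for $n\ge3$ bidders, where the adversary's problem reduces to one application of the AM--GM inequality.
\end{abstract}

\section{Introduction}

\noindent{\bf From Bayesian to robust design.}
When values are i.i.d.\ from a known regular distribution, revenue is maximized by a second-price auction whose reserve is tuned to that distribution \citep{Myerson81}. Robust mechanism design asks what a less informed seller should do. In the version studied here, she knows the mean $\mu$ of the distribution and an upper bound $b$ on its support. This defines a zero-sum game: the seller picks a truthful auction, and an adversary picks a distribution consistent with $\mu$ and $b$.

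\medskip\noindent{\bf Pricing and auctions.}
For one bidder, \citet{Carrasco18} show that the seller should post a log-uniform price, and that the adversary should play an equal-revenue distribution. For two bidders, \citet{BT22} show that the adversary keeps the same distribution, while the seller runs a second-price auction with a random reserve. They observe that the CDF of the reserve is proportional to the log-uniform CDF divided by the equal-revenue CDF. In their analysis this ratio comes out of a differential equation. {\bf We show that the ratio has a direct meaning, which reduces the two-bidder theorem to elementary facts about posted prices.}

\subsection{Our Contribution and Takeaways}

\noindent{\bf Two bidders.}
We give a short, self-contained proof of the main theorem of \citet{BT22}.

\begin{theorem*}[Informal, see Theorem~\ref{thm:two}]
Let $F^*$ be the equal-revenue distribution on $[a,b]$, with $a$ chosen so that its mean is $\mu$. Let $M^*$ be the second-price auction whose reserve has CDF $Q^*(r)\propto\log(r/a)/F^*(r)$ on $(a,b)$, with the remaining mass at zero. For two bidders, $(M^*,F^*)$ is an equilibrium of the game in which the seller may use any truthful auction.
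\end{theorem*}

\noindent{\bf Economic interpretation: One bidder at a time.}
In a second-price auction, each bidder is offered a price, namely the larger of the reserve and his rival's value. If the rival is drawn from $F^*$, this price has CDF $Q^*F^*\propto\log(r/a)$. So the reserve is exactly what completes an equal-revenue rival to the robust single-bidder price. We deduce that once one bidder is drawn from $F^*$, revenue depends on the other bidder's distribution only through its mean. \citet{BT22} point out that $M^*$ does not make the adversary indifferent. Our proof rests on the fact that it does, as long as he changes only one bidder.

\medskip\noindent{\bf Beyond two bidders.}
For $n\ge3$, \citet{BT22} find an equilibrium when the seller is restricted to second-price auctions with a random reserve. We reprove this result as well (Theorem~\ref{thm:many}), with one argument for both of its parameter regimes.

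\subsection{Our Techniques}

Let $B(F,G)$ be the revenue of $M^*$ from two independent bidders with distributions $F$ and $G$. For every $F$ with mean $\mu$, our proof of the revenue guarantee is
\[
B(F,F)\ \ge\ 2B(F,F^*)-B(F^*,F^*)\ =\ B(F^*,F^*).
\]
The equality is the indifference just described. The inequality holds for any reserve distribution $Q$ such that $Q(r)/r$ decreases, and $Q^*$ has this property because the logarithm is concave.

The earlier proofs \citep{BT22,Zhang22} first find $Q^*$ by solving a differential equation. Even with that step set aside, they introduce a multiplier for the mean, differentiate the formula for the reserve distribution, substitute it into a Lagrangian, and check first- and second-order conditions at each point. We replace the multiplier and the first-order calculation by adding up two bidders' payments. This also gives the value of the game and explains the formula for $Q^*$. The second-order condition remains, in the form ``$Q^*(r)/r$ decreases,'' where it needs no calculation.

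For $n\ge3$, the original proof studies two derivatives of a polynomial of degree $n$, compares its local minimum with the endpoints, and imports two results of \citet{Suzdaltsev20}. We replace all of this with a three-term AM--GM inequality.

\subsection{Additional Related Work}

\noindent{\bf Random reserves for i.i.d.\ bidders.}
Besides \citet{BT22}, the closest work is the concurrent paper of \citet{Zhang22}. It proves the two-bidder result for a reserve distribution that differs from $Q^*$ only below $a$. \citet{ChenYang20} had already identified $F^*$ as the seller-worst distribution for two bidders. \citet{ABB22} use first-order conditions and a differential equation to find the reserve distribution that minimizes worst-case regret. \citet{BCTYZ26} revise and supersede the two 2022 papers on the known-mean problem, along with a note by Chen and Yang that we have not seen. Their main theorems assume that expected order statistics are known, in place of the mean. For a known expected highest value, they again use a Lagrangian, a differential equation and pointwise minimization.

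\medskip\noindent{\bf Ingredients we borrow.}
The revenue formulas \eqref{eq:fixed} and \eqref{eq:random} are standard, and versions of them appear in the papers on random reserves above. That a log-uniform price yields a piecewise linear payment is known from robust pricing \citep{BS08,Carrasco18}. Claim~\ref{clm:upper} is the envelope argument of \citet{Myerson81} applied to $F^*$, as in the earlier proofs. Claim~\ref{clm:convex} is in the spirit of \citet{Cantillon08}, who shows for a different symmetric benchmark that asymmetry between bidders lowers revenue.

\section{Model}

\subsection{Auction Settings and Zero-Sum Games}

One item is sold to $n\ge2$ bidders with quasi-linear utilities. Fix $0<\mu<b$, and let $\calF$ be the set of CDFs on $[0,b]$ with mean $\mu$; atoms are allowed.\footnote{Our $a$ and $b$ are the $\underline v$ and $\overline v$ of \citet{BT22}.} An auction is \emph{truthful} if it is dominant-strategy incentive compatible (IC) and individually rational (IR). It may be randomized. We write $\Rev_F(M)$ for the expected revenue of $M$ when values are i.i.d.\ from $F$.

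In the \emph{second-price auction with reserve $r$}, a highest bidder wins if his value strictly exceeds $r$, and he pays the larger of $r$ and the second-highest value. We write $\Rev_F(r)$ for its revenue, and $\Rev_F(Q)$ when the reserve is drawn independently from a CDF $Q$ on $[0,b]$.

A truthful auction $M^*$ and a distribution $F^*\in\calF$ form an \emph{equilibrium of the general game} if
\[
\Rev_{F^*}(M)\le\Rev_{F^*}(M^*)\le\Rev_F(M^*)\qquad\text{for all truthful $M$ and all $F\in\calF$.}
\]
In particular, $M^*$ is then max-min optimal and $F^*$ is min-max optimal. In the \emph{reduced game}, the seller may use only second-price auctions with a random reserve.

\subsection{Revenue of the Second-Price Auction}

Let $v^{(1)}\ge v^{(2)}$ be the two highest values, and let $x^+=\max\{x,0\}$. With reserve $r$, the seller collects $r\mathbf 1[v^{(1)}>r]+(v^{(2)}-r)^+$. For any joint distribution of values in $[0,b]$, this has expectation
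\begin{equation}\label{eq:fixed}
r\Pr[v^{(1)}>r]+\int_r^b\Pr[v^{(2)}>v]\,dv.
\end{equation}
Suppose that $Q$ has a density $Q'$, apart from a possible atom at zero. Averaging \eqref{eq:fixed} over $r\sim Q$ and exchanging the order of integration gives the revenue
\begin{equation}\label{eq:random}
\int_0^b\Big(vQ'(v)\Pr[v^{(1)}>v]+Q(v)\Pr[v^{(2)}>v]\Big)\,dv.
\end{equation}

\section{The Case of Two Bidders}\label{sec:two}

Let $a$ be the unique solution in $(0,b)$ of $a(1+\log(b/a))=\mu$, and let $c=(1-a/b)/\log(b/a)$.

\begin{theorem}[{Main; \citealp[Theorems 3.1 and 3.2]{BT22}}]\label{thm:two}
Let $n=2$, and define
\[
F^*(v)=\begin{cases}0&v\in[0,a),\\ 1-a/v&v\in[a,b),\\ 1&v=b,\end{cases}
\qquad
Q^*(r)=\begin{cases}c&r\in[0,a],\\[2pt] c\,\dfrac{\log(r/a)}{1-a/r}&r\in(a,b].\end{cases}
\]
Let $M^*$ be the second-price auction with reserve $R\sim Q^*$. Then $(M^*,F^*)$ is an equilibrium of the general game, and hence of the reduced game. Its revenue is $V=2a-a^2/b$.
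\end{theorem}

The choice of $a$ says that $F^*$ has mean $\mu$. As for $Q^*$, let $\sigma(t)=\frac{\log t}{t-1}$, with $\sigma(1)=1$. This smooth function is the slope of a chord of the concave logarithm, so it is decreasing. For $r\ge a$,
\[
Q^*(r)=c\,\sigma(a/r)\qquad\text{and}\qquad Q^*(r)/r=(c/a)\,\sigma(r/a).
\]
By the first formula, $Q^*$ rises smoothly from $c$ to $1$ on $[a,b]$. Thus $Q^*$ is a CDF: $R=0$ with probability $c$, and otherwise $R$ has a density on $(a,b)$. By the second formula, $Q^*(r)/r$ decreases on $[a,b]$, as it clearly does on $(0,a]$.

\medskip\noindent{\bf Proof overview.}
Let $B(F,G)$ be the revenue of $M^*$ when $v_1\sim F$ and $v_2\sim G$ are independent. We compute $B(F,F^*)$ in Claim~\ref{clm:mixed} and compare it with the i.i.d.\ revenues in Claim~\ref{clm:convex}. Claim~\ref{clm:upper} is the standard upper bound against $F^*$.

\subsection{The Mixed Market}

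\begin{claim}\label{clm:mixed}
$B(F,F^*)=V$ for every $F\in\calF$.
\end{claim}

\begin{proof}
Fix $v_1=y\in[0,b]$ and draw $v_2\sim F^*$. Revenue does not depend on how ties between bidders are broken, so break them in favor of bidder~2.

\emph{Bidder 1} buys at the price $\max\{R,v_2\}$ whenever it is below $y$. This price is at least $a$, and on $[a,b)$ its CDF is $Q^*(p)F^*(p)=c\log(p/a)$, with density $c/p$. His expected payment is therefore
\[
c\,(y-a)^+.
\]

\emph{Bidder 2} buys at the price $\max\{R,y\}$ whenever it is at most $v_2$ (the event $v_2=R$ has probability zero). A price $p\in[0,b]$ extracts $p\Pr[v_2\ge p]=\min\{p,a\}$ from him. With probability $c$ we have $R=0$ and his price is $y$; otherwise his price exceeds $a$. His expected payment is therefore
\[
c\min\{y,a\}+(1-c)\,a.
\]

The two payments add up to $a+c(y-a)$. Averaging over $y\sim F$ gives $a+c(\mu-a)=a+a(1-a/b)=V$.
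\end{proof}

\begin{claim}\label{clm:convex}
$B(F,F)+B(G,G)\ge2B(F,G)$ for all CDFs $F,G$ on $[0,b]$.
\end{claim}

\begin{proof}
For $B(F,G)$, the two probabilities in \eqref{eq:random} are $1-FG$ and $(1-F)(1-G)$. Hence
\[
B(F,F)+B(G,G)-2B(F,G)=\int_0^b\big(Q^*-v\,{Q^*}'\big)(F-G)^2\,dv.
\]
The weight $Q^*-v\,{Q^*}'=-v^2\,(Q^*/v)'$ is nonnegative because $Q^*(v)/v$ decreases.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}

\begin{claim}\label{clm:upper}
$\Rev_{F^*}(M)\le V$ for every truthful auction $M$.
\end{claim}

\begin{proof}
Fix a bidder and his rival's value. Let $x(v)$, $p(v)$ and $u(v)=vx(v)-p(v)$ be his winning probability, payment and utility at value $v$. By IC, $u(v)=\max_w\{vx(w)-p(w)\}$, so $u$ is Lipschitz and $u'=x$ almost everywhere. Thus $p/v^2=(u/v)'$ almost everywhere, and his expected payment is
\[
\int_a^b p(v)\,\frac{a}{v^2}\,dv+\frac ab\,p(b)=\frac ab\,u(b)-u(a)+\frac ab\,p(b)=a\,x(b)-u(a).
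\]
By IR this is at most $a\,x(b)$, which is $b$ times the probability that he has value $b$ and wins. Average over the rival's value and sum over both bidders. Since at most one of them wins,
\[
\Rev_{F^*}(M)\le b\Pr[v^{(1)}=b]=b\big(1-(1-a/b)^2\big)=V.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Claim~\ref{clm:mixed} with $F=F^*$ gives $\Rev_{F^*}(M^*)=V$. By Claim~\ref{clm:upper}, the seller cannot do better against $F^*$. By Claims~\ref{clm:convex} and~\ref{clm:mixed}, every $F\in\calF$ satisfies
\[
\Rev_F(M^*)=B(F,F)\ge2B(F,F^*)-B(F^*,F^*)=2V-V=V.\qedhere
\]
\end{proof}

\section{Beyond Two Bidders}\label{sec:many}

This section is independent of Section~\ref{sec:two}, and we define $a$ and $c$ afresh. Let $n\ge3$, $m=n-1$ and $\kappa=m-1/m$. Let $a$ be the smaller positive solution\footnote{The left side of \eqref{eq:a} increases from $0$ to $be^\kappa$ on $(0,be^\kappa]$, and then decreases to $-\infty$. As $\kappa=2\sinh(\log m)\ge2\log m$, its maximum exceeds $m^2\mu$. So there are two solutions, and $a>b$ exactly when $m^2\mu>(1+\kappa)b$.} of
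\begin{equation}\label{eq:a}
a\big(1+\kappa+\log(b/a)\big)=m^2\mu.
\end{equation}
Put $v_0=a/m$ if $a\le b$, and $v_0=(m^2\mu-b)/(m^2-1)$ if $a>b$. In the second case, $m^2\mu>(1+\kappa)b$ and $\mu<b$ give $b/m<v_0<b$. For $v\in[0,b]$, define
\[
s(v)=\max\{1,v/a\},\qquad z(v)=1-\frac1{m^2s(v)},\qquad L(v)=\kappa+\log s(v).
\]

\begin{theorem}[{\citealp[Theorem 4.1]{BT22}}]\label{thm:many}
Let $F^*=0$ on $[0,v_0)$, $F^*=z$ on $[v_0,b)$, and $F^*(b)=1$. Let $Q^*=cL/z^m$ on $[0,b]$, with $c$ chosen so that $Q^*(b)=1$. Then $(Q^*,F^*)$ is an equilibrium of the reduced game with $n$ bidders.
\end{theorem}

This statement contains both cases of the original one. When $a\ge b$, the functions $z$ and $L$ are constant, so the reserve is always zero and $F^*$ is supported on $\{v_0,b\}$.

\medskip\noindent{\bf Proof overview.}
We check that both strategies are feasible (Claim~\ref{clm:valid}). The adversary's best response then follows from AM--GM (Claim~\ref{clm:amgm}), and the seller's from a direct comparison of reserves (Claim~\ref{clm:seller}).

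\subsection{The Two Strategies}

\begin{claim}\label{clm:valid}
$F^*\in\calF$, and $Q^*$ is a CDF with a density apart from its atom at zero. For $v\ne a$,
\begin{equation}\label{eq:density}
v\,{Q^*}'=c\,z^{-n}\big(z-mL(1-z)\big).
\end{equation}
\end{claim}

\begin{proof}
Clearly $F^*$ is a CDF. Its mean is $v_0+(a-v_0+a\log(b/a))/m^2$ if $a\le b$, and $v_0+(b-v_0)/m^2$ if $a>b$. Both equal $\mu$, by \eqref{eq:a} and the choice of $v_0$.

For $v>a$ we have $vL'=1$ and $vz'=1-z$, which gives \eqref{eq:density}. For every $v$,
\[
z-mL(1-z)=\frac{s-1-(\log s)/m}{s}\ge0.
\]
This vanishes for $v<a$, where $Q^*$ is constant, so \eqref{eq:density} holds there too. Thus $Q^*$ is positive, continuous, piecewise smooth and nondecreasing on $[0,b]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:many}}

\begin{claim}\label{clm:amgm}
$\Rev_F(Q^*)\ge\Rev_{F^*}(Q^*)$ for every $F\in\calF$.
\end{claim}

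\begin{proof}
The two probabilities in \eqref{eq:random} are now $1-F^n$ and $1-nF^m+mF^n$. Put $t=F/z$. Using $\int_0^b(vQ^*)'\,dv=b$ and then \eqref{eq:density},
\[
\Rev_F(Q^*)-b=\int_0^b\Big((mQ^*-v\,{Q^*}')F^n-nQ^*F^m\Big)dv=c\int_0^b\Big((mL-z)\,t^n-nL\,t^m\Big)dv.
\]
Note that $L-mz=\log s-(1-1/s)/m$ is nonnegative, and is zero for $v\le a$. Hence $mL-z\ge0$ too. The weighted AM--GM inequality gives
\begin{equation}\label{eq:amgm}
(mL-z)\,t^n+nz\,t+(L-mz)\ \ge\ nL\,t^m,
\end{equation}
because the three coefficients on the left sum to $nL$, and with these weights the exponents $n,1,0$ average to $m$. Since $\int_0^b zt\,dv=\int_0^bF\,dv=b-\mu$, we get
\[
\Rev_F(Q^*)\ge b-cn(b-\mu)-c\int_0^b(L-mz)\,dv.
\]
The right side does not depend on $F$. For $F=F^*$, equality holds in \eqref{eq:amgm} throughout $[0,b)$: on $[v_0,b)$ we have $t=1$, and on $[0,v_0)$ we have $t=0$ and $L-mz=0$.
\end{proof}

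For $v\le a$, inequality \eqref{eq:amgm} is the fact that \citet{BT22} take from \citet[Lemma 3]{Suzdaltsev20}.

\begin{claim}\label{clm:seller}
$\Rev_{F^*}(r)\le\Rev_{F^*}(0)$ for all $r\in[0,b]$, with equality if $a\le r<b$.
\end{claim}

\begin{proof}
By \eqref{eq:fixed},
\[
\Rev_{F^*}(r)=b-rF^*(r)^n-\int_r^b\big(n(F^*)^m-m(F^*)^n\big)\,dv.
\]
This is constant on $[0,v_0)$ and is zero at $r=b$. It is also constant for $a\le r<b$, since $(vz^n)'=nz^m-mz^n$ for $v>a$. Finally, let $v_0\le r\le a$ and $r<b$. On $[v_0,r]$ we have $F^*=z=1-1/m^2$, so
\[
\Rev_{F^*}(0)-\Rev_{F^*}(r)=rz^n-(r-v_0)(nz^m-mz^n)=\frac{nz^m}{m^2}\,(mv_0-r).
\]
If $a\le b$ then $mv_0=a$, so this is nonnegative and vanishes at $r=a$. If $a>b$ then $mv_0>b$, so it is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
A reserve drawn from $Q^*$ is almost surely zero or satisfies $a\le r<b$. So $Q^*$ is a best response to $F^*$ by Claim~\ref{clm:seller}, and $F^*$ is a best response to $Q^*$ by Claim~\ref{clm:amgm}.
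\end{proof}

\section{Discussion}

The two-bidder theorem rests on two facts about pricing. A log-uniform price extracts a fixed fraction of the value above $a$, and an equal-revenue bidder pays the same on average at every price in $[a,b]$. The atom of the reserve at zero collects the same fraction of the value below $a$, through the rival's payment.

\paragraph{Variants.}
The proof of Claim~\ref{clm:upper} applies equally to interim allocations and payments, so no Bayesian IC and interim IR auction beats $M^*$ against $F^*$. The argument also covers the atomless reserve of \citet{Zhang22}, whose CDF is $c\,\sigma(a/r)$ on all of $(0,b]$. Claim~\ref{clm:convex} is unchanged. In Claim~\ref{clm:mixed}, bidder~1 pays the same, while bidder~2 pays at least as much, and the same when $y\ge a$. Thus $B(F,F^*)\ge V=B(F^*,F^*)$, which is all that the final step uses.

\paragraph{Beyond two bidders.}
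Claim~\ref{clm:convex} says that revenue is convex in the value distribution. This fails for $n\ge3$ even without a reserve, since $1-nF^{n-1}+(n-1)F^n$ is strictly concave near $F=0$. That is why Section~\ref{sec:many} needs its own argument. We do not address the following question of \citet{BT22}.

\begin{open}
For $n\ge3$ i.i.d.\ bidders with known $\mu$ and $b$, which truthful auction has the best worst-case revenue?
\end{open}

\end{document}
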